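\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb,hyperref}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Kk}{\mathcal{K}}
\newcommand{\Bb}{\mathcal{B}}
\newcommand{\Qq}{\mathcal{Q}}
\newcommand{\Rr}{\mathcal{R}}
\newcommand{\Ss}{\mathcal{S}}
\newcommand{\Tt}{\mathcal{T}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ext}{{\textstyle\bigwedge}}
\newcommand{\rk}{\operatorname{rank}}
\newcommand{\ran}{\operatorname{ran}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Fell}{\operatorname{Fell}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
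\newtheorem{notation}[thm]{Notation}
\numberwithin{equation}{section}

\begin{document}

\title[Fell algebras up to isomorphism]{A Dixmier-Douady classification of Fell algebras up to isomorphism}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An Huef, Kumjian and Sims classified separable Fell algebras up to Morita equivalence. We classify them up to isomorphism whenever the spectrum, or else every irreducible representation, is finite-dimensional. The invariant consists of the spectrum, the dimensions of the irreducible representations, the Dixmier-Douady class, which we show to be an integral cohomology class, and a homotopy class. If the spectrum is finite-dimensional and the irreducible representations of each finite dimension form a space of dimension at most three, we replace the homotopy class by a line bundle and find the range of the invariant. Examples show that the dimension hypotheses cannot be dropped.
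\end{abstract}

\maketitle

\section{Introduction}

The Dixmier-Douady theorem attaches to a continuous-trace $C^*$-algebra with spectrum $X$ a class in $H^3(X,\ZZ)$ which determines it up to Morita equivalence \cite{DD,RW}. An Huef, Kumjian and Sims extended this to Fell algebras, whose spectra are only locally Hausdorff. They defined a class $\delta(A)\in H^2(\widehat A,\Ss)$, where $\Ss$ is the sheaf of continuous $\TT$-valued functions, and proved that the pair $(\widehat A,\delta(A))$ classifies separable Fell algebras up to Morita equivalence \cite[Theorem~7.13]{HKS}. Clark, an Huef and Raeburn then studied the algebras with trivial invariant \cite{CHR}, and Deeley, Goffeng and Yashinski showed that even these need not be Morita equivalent to unital algebras when the spectrum is compact \cite{DGY}. Our purpose is to describe all the algebras in a Morita equivalence class, and so to obtain a classification up to isomorphism.

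We begin with the invariant itself. On a non-Hausdorff space $X$ the sheaf of continuous real functions need not be acyclic. We show that its cohomology nevertheless vanishes above degree one, so that $H^2(X,\Ss)\cong H^3(X,\ZZ)$ for the spectrum of every separable Fell algebra (Proposition~\ref{prop:integral}).

The first thing that Morita equivalence forgets is the \emph{rank function} $r$, which assigns to an irreducible representation its dimension. Write $X_n=r^{-1}(n)$, and call $r$ \emph{tame} if $X_\infty$ is covered by countably many finite-dimensional locally closed sets. This is automatic if $\dim X<\infty$ or if $r$ is finite-valued. Let $C$ be the stable Fell algebra with invariant $\delta$, and let $C_r^+$ be the set of its positive elements with rank $r(x)$ at each $x$. The first part of our main result, Theorem~\ref{thm:main}, says that for tame $r$ the Fell algebras with invariants $(X,r,\delta)$ are classified up to spectrum-preserving isomorphism by
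\[
\pi_0(C_r^+)/H^2(X,\ZZ).
\]
Behind this is a homotopy-invariance theorem for Hilbert modules which holds over all separable liminary algebras (Theorem~\ref{thm:homotopy}).

The second part computes this set when $\dim X<\infty$ and $\dim X_n\le 3$ for $2\le n<\infty$. A sequence of $n$-dimensional irreducible representations may converge to a direct sum of smaller ones, and its determinant lines then converge to a tensor product. Line bundles with this behaviour form a group $\Pic(X,r)$ which depends only on $X$ and $r$. We prove that the set of isomorphism classes is either empty or a torsor under
\[
\Pic(X,r)/r\,H^2(X,\ZZ),
\]
and we decide which. In particular, separable Fell algebras with spectrum of dimension at most one correspond bijectively to pairs $(X,r)$ (Corollary~\ref{cor:dim1}).

The closest earlier work concerns Hilbert modules over commutative algebras. Dupr\'e studied the homotopy classification of Hilbert bundles of varying dimension \cite{Du1,Du2}. Robert and Tikuisis proved that Hilbert $C_0(X)$-modules with $\dim X\le3$ are classified by their restrictions to the sets of constant rank \cite{RT}. Theorem~\ref{thm:det} extends their result to Fell algebras, for which those restrictions no longer suffice (Example~\ref{ex:sphere}). They also record a conjecture of Dupr\'e \cite[Conjecture~1]{Du3}, that a module over a finite-dimensional space is determined by its restriction to the set where its rank is finite, and they prove it when that set is closed. Theorem~\ref{thm:dupre} proves the conjecture for second-countable spaces, and for Fell algebras as well.

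Our proofs share one method. We form a complete metric space of partial solutions, use Michael's selection theorem to perturb a partial solution to a full one over a single Hausdorff piece of the spectrum, and apply Baire's theorem. This avoids partitions of unity on $X$.

The bound three is optimal (Example~\ref{ex:S4}). We have no classification when $r$ is not tame, and Example~\ref{ex:infinite} shows that our invariants can then be incomplete.

\section{Preliminaries}

Our $C^*$-algebras are separable and our Hilbert modules are countably generated. We write $I=[0,1]$, $A[I]=C(I,A)$ and $E[I]=C(I,E)$.

Let $A$ be liminary with spectrum $X$. For $x\in X$ fix a representation $\pi_x$ on $H_x$ in the class $x$, and write $a_x=\pi_x(a)$. A Hilbert $A$-module $E$ has fibres $E_x=E\otimes_{\pi_x}H_x$ and rank function $x\mapsto\dim E_x$. Each $T\in\Kk(E,E')$ has compact fibres $T_x$. For $U$ open, $A_U$ is the corresponding ideal and $E_U=EA_U$. For $Z$ closed, $E|_Z=E/E_{X\setminus Z}$. The \emph{dimension} of a locally closed subset of $X$ is the supremum of the covering dimensions of its locally closed Hausdorff subsets.

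If a closed submodule $F\subset E$ has $F_x=E_x$ for all $x\in U$, then $E_U\subset F$. We call $T$ \emph{regular at $x$} if $T_x$ is injective with dense range. If $T$ is regular everywhere, then $T$ and $T^*$ have dense range, so $E\cong E'$ \cite[Proposition~3.8]{Lance}. If $U$ is open and Hausdorff, then
\begin{equation}\label{eq:Gdelta}
\{(x,\gamma)\in U\times\Kk(E_U,E'_U): T+\gamma\text{ is regular at }x\}\quad\text{is a $G_\delta$ set},
\end{equation}
because $\inf_{\eta\in E_U}\|((T+\gamma)\eta-\xi)_x\|$ is upper semicontinuous in $(x,\gamma)$ for each $\xi\in E'_U$, and similarly for adjoints. The same holds over $A[I]$, with $\{x\}\times I$ in place of $x$.

A Fell algebra is generated by its abelian elements, which have rank at most one in each irreducible representation \cite[\S3]{HKS}. It is liminary, and its spectrum is second-countable and locally Hausdorff, with all open subsets locally compact. From now on $X$ denotes such a space, except in Section~\ref{sec:homotopy}. A \emph{chart} is a Hausdorff open subset of $X$. A Fell algebra \emph{over $X$} comes with an identification of its spectrum with $X$, and isomorphisms and imprimitivity bimodules \emph{over $X$} respect these identifications.

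The closed subsets of $X$ form a compact metrisable space in the Fell topology \cite{Fell}. A sequence $(x_k)$ is \emph{primitive} with \emph{limit set} $L$ if $\{x_k\}\to L$. This means that the points of $L$ are its limits and that it has no other cluster points. Every sequence has a primitive subsequence, and a limit set meets each chart at most once. The next lemma is a form of the multiplicity-one characterisation of Fell's condition (compare \cite{AS}).

\begin{lemma}\label{lem:limits}
Let $E$ and $E'$ be Hilbert modules over a Fell algebra.
\begin{enumerate}
\item For $T\in\Kk(E,E')$ and $\eps>0$, the number of singular values of $T_x$ which exceed $\eps$ is bounded in $x$.
\item Let $(x_k)$ be primitive with limit set $L$, and let $\omega$ be a free ultrafilter on $\NN$. Then $\bigoplus_{y\in L}E_y$ embeds in the ultraproduct $\prod_\omega E_{x_k}$, and likewise for $E'$, in such a way that $\prod_\omega T_{x_k}=\big(\bigoplus_{y\in L}T_y\big)\oplus0$ for all $T\in\Kk(E,E')$.
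\end{enumerate}
\end{lemma}
\begin{proof}
By passing to the Fell algebra $\Kk(E\oplus E'\oplus A)$ we may assume that $E=E'=A$. Elements of bounded rank are dense, which gives (1). Let $\rho=\prod_\omega\pi_{x_k}$. Abelian elements have rank at most one in $\rho$, so $\rho(A)$ consists of compact operators and each irreducible summand of $\rho$ has multiplicity one. By \cite[3.3.2 and 3.3.7]{Dix} we have $\|\rho(a)\|=\sup_{y\in L}\|a_y\|$. So the summands are the $\pi_y$ with $y\in L$.
\end{proof}

\begin{defn}
A \emph{rank function} on $X$ is a map $r:X\to\{1,2,\dots,\infty\}$ such that
\[
r(L):=\sum_{y\in L}r(y)\le\liminf_k r(x_k)
\]
for every primitive sequence $(x_k)$ with limit set $L$.
\end{defn}

By Lemma~\ref{lem:limits}, the rank function of a full module is a rank function in this sense. In particular so is the rank function $x\mapsto\dim H_x$ of $A$ itself. Given $r$, the sets $X_{\le n}=\{x:r(x)\le n\}$ are closed. For $n<\infty$, let $Y_n$ be the space of finite sets $S\subset X$ with $r(S)=n$, in the Fell topology. We regard $X_n$ as the set of singletons in $Y_n$, and call a sequence in $X_n$ \emph{tight} if it converges in $Y_n$.

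\begin{lemma}\label{lem:split}
The space $Y_n$ is locally compact, and $X_n$ is open in $Y_n$. If $S_k\to S$ in $Y_n$, then along a subsequence $S_k=\{x^1_k,\dots,x^p_k\}$, where each $(x^i_k)_k$ is tight and $S$ is the disjoint union of their limit sets.
\end{lemma}
\begin{proof}
Suppose that $r(S_k)=n$ and that $S_k$ converges to a closed set $S$. Pass to a subsequence for which $S_k=\{x^1_k,\dots,x^p_k\}$, with each $(x_k^i)_k$ primitive and of constant rank $n_i$. If $L_i$ are the limit sets, then $S=\bigcup_i L_i$ and
\[
r(S)\le\sum_i r(L_i)\le\sum_i n_i=n.
\]
So $\{S:r(S)\le n\}$ is closed for each $n$, and $Y_n$ is locally closed. If $r(S)=n$, then the $L_i$ are disjoint and $r(L_i)=n_i$. If $S$ is also a singleton, this forces $p=1$.
\end{proof}

\section{Fell algebras and integral cohomology}

We use the theorem of an Huef, Kumjian and Sims in the following form: $\delta$ induces a bijection from the Fell algebras over $X$, modulo Morita equivalence over $X$, onto $H^2(X,\Ss)$ \cite[Theorem~7.13, Remark~7.10 and Proposition~7.16]{HKS}. Cohomology always means derived-functor sheaf cohomology.

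\begin{prop}\label{prop:integral}
The connecting map $H^2(X,\Ss)\to H^3(X,\ZZ)$ is an isomorphism, and $H^1(X,\Ss)\to H^2(X,\ZZ)$ is surjective. If $\dim X\le1$, then $H^3(X,\ZZ)=0$.
\end{prop}
\begin{proof}
Suppose that a sheaf $\mathcal F$ has $H^q(U,\mathcal F)=0$ for all charts $U$ and all $q>d$. We claim that $H^q(X,\mathcal F)=0$ for $q>d+1$. Cover $X$ by charts $U_m$ and put $W_m=U_1\cup\dots\cup U_m$. Since $W_{m-1}\cap U_m$ is a chart, the Mayer-Vietoris sequence shows that $H^q(W_m,\mathcal F)=0$ for $q>d+1$, and that $H^{d+1}(W_m,\mathcal F)\to H^{d+1}(W_{m-1},\mathcal F)$ is onto. A flabby resolution gives exact sequences
\[
0\to{\varprojlim}^1H^{q-1}(W_m,\mathcal F)\to H^q(X,\mathcal F)\to\varprojlim H^q(W_m,\mathcal F)\to0,
\]
and the claim follows.

The sheaf $\Rr$ of continuous real functions is soft on each chart, so $H^q(X,\Rr)=0$ for $q\ge2$. The first two assertions now follow from the sequence $0\to\ZZ\to\Rr\to\Ss\to0$. For the last, take $\mathcal F=\ZZ$ and $d=1$.
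\end{proof}

So we may regard $\delta(A)$ as an element of $H^3(X,\ZZ)$.

The group $H^1(X,\Ss)$ classifies Hermitian line bundles $Q$ on $X$, and these act on Hilbert $A$-modules. View $\xi\in E$ as a field of operators $\xi_x:H_x\to E_x$. Let $E\otimes Q$ be the closed span of the fields $\xi_x\otimes s(x)$, where $s$ is a unit section of $Q$ over an open set $U$ and $\xi\in E_U$. For two such fields, $\langle\xi,\xi'\rangle$ lies in $A_{U\cap U'}$, and the bounded continuous function $(s'\,|\,s)$ is a multiplier of this ideal. So $E\otimes Q$ is a Hilbert $A$-module. The same reasoning for $\Theta_{\xi,\xi'}$ gives $\Kk(E\otimes Q)=\Kk(E)$.

\begin{lemma}\label{lem:picard}
Let $E$ and $E'$ be full Hilbert modules over a Fell algebra $A$. Then $\Kk(E)$ and $\Kk(E')$ are isomorphic over $X$ if and only if $E'\cong E\otimes Q$ for some $Q$.
\end{lemma}
\begin{proof}
We have just seen one implication. For the other, suppose that $E$ and $E'$ are both $B$--$A$-imprimitivity bimodules over $X$. Let $Q_x$ be the line of $B$-linear maps $E_x\to E'_x$. On a small chart $U$, both $A_U$ and $B_U$ are Morita equivalent to $C_0(U)$, and the $C_0(U)$--$C_0(U)$-imprimitivity bimodules over $U$ are line bundles. So after shrinking $U$ there is a bimodule isomorphism $E_U\to E'_U$. Two of these differ on their common domain by a continuous $\TT$-valued function. They are therefore the local unit sections of a line bundle $Q$, and evaluation is a unitary from $E\otimes Q$ onto $E'$.
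\end{proof}

\section{Selections and perturbations}

\begin{thm}[{Michael \cite[Theorem~1.2]{M2}}]\label{thm:michael}
Let $N$ be metrisable, and let $N'\subset N$ be closed with $\dim(N\setminus N')\le d$. Let $\Psi$ be a lower semicontinuous map from $N$ to the nonempty closed subsets of a completely metrisable space. Suppose that every neighbourhood $O$ of a point of $\bigcup_\nu\Psi(\nu)$ contains a neighbourhood $O'$ of that point such that, for all $\nu\in N$ and $0\le j<d$, each map $S^j\to\Psi(\nu)\cap O'$ is null-homotopic in $\Psi(\nu)\cap O$. Then each continuous selection of $\Psi$ over $N'$ extends to a neighbourhood of $N'$. It extends to $N$ if every $\Psi(\nu)$ is $(d-1)$-connected.
\end{thm}

For the next lemma we fix the following data.
\begin{itemize}
\item A second-countable, locally compact, Hausdorff space $U$, and closed sets $\emptyset=U_0\subset\dots\subset U_p=U$ whose differences $U_i\setminus U_{i-1}$ have finite dimensions $d_i$.
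\item Real Banach spaces $\Gamma_x$ for $x\in U$, and a $C_0(U)$-submodule $\Gamma\subset\prod_x\Gamma_x$ which is a Banach space in the supremum norm. We require each evaluation $\Gamma\to\Gamma_x$ to map the open unit ball onto the open unit ball.
\item Points $b_x\in\Gamma_x$ and subsets $\Phi(x)\subset\Gamma_x$.
\end{itemize}
As usual, $S^{-1}$ is empty and $D^0$ is a point.

\begin{lemma}\label{lem:perturb}
Assume the following.
\begin{itemize}
\item[(P1)] There is a $G_\delta$ set $W\subset U\times\Gamma$ of which each $\{x\}\times\{\gamma:b_x+\gamma_x\in\Phi(x)\}$ is a relatively closed subset.
\item[(P2)] Let $(x_k)$ be a sequence in $U_i\setminus U_{i-1}$ and let $c=b+\gamma$ with $\gamma\in\Gamma$. Suppose either that $\gamma=0$, or that $x_k\to x_0\in U$ and $c_{x_0}\in\Phi(x_0)$. Let $-1\le j<d_i$, and let $f_k:S^j\to\Phi(x_k)$ be maps with $\sup\|f_k-c_{x_k}\|\to0$. Then for each $\eps>0$, infinitely many $f_k$ extend to maps $D^{j+1}\to\Phi(x_k)$ which stay within $\eps$ of $c_{x_k}$.
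\end{itemize}
Then there are $\gamma\in\Gamma$ of arbitrarily small norm with $b_x+\gamma_x\in\Phi(x)$ for all $x\in U$.
\end{lemma}

We call $c$ in (P2) the \emph{centre}.

\begin{proof}
Let $N$ be the one-point compactification of $U\times\NN$, and put $N_i=(U_i\times\NN)\cup\{\infty\}$. The set
\[
M=\{(x,m,\gamma):(x,\gamma)\in W\}\cup\{(\infty,0)\}
\]
is a $G_\delta$ in $N\times\Gamma$, so it is completely metrisable. Define closed subsets of $M$ by $\Psi(\infty)=\{(\infty,0)\}$ and
\[
\Psi(x,m)=\{(x,m,\gamma):b_x+\gamma_x\in\Phi(x)\}.
\]
They are nonempty by (P2) with $j=-1$. We show by induction that, after finitely many values of $m$ are discarded, $\Psi$ has a continuous selection over $N_i$.

Given a selection $s$ over $N_{i-1}$, replace $\Psi(\nu)$ by $\{s(\nu)\}$ for $\nu\in N_{i-1}$. The resulting map on $N_i$ is lower semicontinuous, by (P2) with $j=-1$ and our requirement on the evaluations.

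Suppose that the connectivity hypothesis of Theorem~\ref{thm:michael} fails at $(\nu_0,\gamma)$. Then there are $\eps>0$, points $\nu_k=(x_k,m_k)\to\nu_0$ outside $N_{i-1}$, and maps $g_k:S^j\to\Psi(\nu_k)$ which converge uniformly to $\gamma$ but are not null-homotopic within $3\eps$ of $\gamma$. Put $c=b+\gamma$. By (P2), some $b_{x_k}+(g_k)_{x_k}$ with $k$ large extends to a map $f:D^{j+1}\to\Phi(x_k)$ within $\eps$ of $c_{x_k}$. Evaluation at $x_k$ has a continuous right inverse $\rho$ with $\|\rho(v)\|\le2\|v\|$ \cite[Proposition~7.2]{M1}. Then $\gamma+\rho(f-c_{x_k})$ is a disc in $\Psi(\nu_k)$ whose boundary is linearly homotopic to $g_k$ in $\Psi(\nu_k)$. This is a contradiction.

So $s$ extends to a neighbourhood of $N_{i-1}$ in $N_i$. Such a neighbourhood contains $U_i\times\{m\}$ for all large $m$, which completes the induction.

We now have functions $s(\cdot,m)\in C_0(U,\Gamma)$ whose norms tend to zero. Put $\gamma_x=s(x,m)_x$. Approximating $s(\cdot,m)$ by sums of elementary tensors shows that $\gamma\in\Gamma$.
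\end{proof}

We will check (P2) in the following coordinates.

\begin{notation}\label{ntn:schur}
Let $c:K\to K'$ be a compact operator between Hilbert spaces, let $\eps>0$, and let $V$ be the spectral subspace of $|c|$ for $(\eps,\infty)$. Let $O_\eps(c)$ be the set of compact operators from $V\oplus V^\perp$ to $cV\oplus(cV)^\perp$ of the form
\[
M=\begin{pmatrix}1&0\\ \beta'\alpha^{-1}&1\end{pmatrix}
\begin{pmatrix}\alpha&0\\0&\sigma\end{pmatrix}
\begin{pmatrix}1&\alpha^{-1}\beta\\0&1\end{pmatrix},
\]
where $\|\alpha-c|_V\|,\|\beta\|,\|\beta'\|<\eps/2$ and $\|\sigma\|<2\eps$. Then $(\alpha,\beta,\beta',\sigma)$ are coordinates on $O_\eps(c)$, and $(\alpha,\beta,\beta')$ ranges over a convex set. Since $\|\beta'\alpha^{-1}\beta\|<\eps/2$, the set $O_\eps(c)$ contains the open ball of radius $\eps/2$ about $c$ and lies in the ball of radius $4\eps$.
\end{notation}

\section{Homotopies of Hilbert modules over liminary algebras}\label{sec:homotopy}

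Let $E$ be a Hilbert $A[I]$-module, with restrictions $E_t$ for $t\in I$. We call $T\in\Kk(E_0[I],E)$ \emph{level} if $T_0\ge0$ and $T_t^*T_t=T_0^2$ for all $t$. The \emph{defect} of $T$ is the larger of $\|T_0-|T_0|\|$ and $\sup_t\|T_t^*T_t-T_0^*T_0\|$. The proof of the next lemma adapts that of \cite[Lemma~2.2]{KR}.

\begin{lemma}\label{lem:correct}
For all $m,\eps>0$ there exists $\tau>0$, independent of $A$ and $E$, with the following property. Suppose that $\|T\|\le m$, that $T$ has defect less than $\tau$, and that $T$ is level modulo an ideal $J$ of $A$. Then for each $\rho>0$ there is a level $T'$ such that $\|T'-T\|<\eps$, and $\|T'-T\|<\rho$ modulo $J$.
\end{lemma}
\begin{proof}
We first add to $T$ an operator of norm less than $\tau$ which vanishes modulo $J$ and equals $|T_0|-T_0$ at $0$. So we may assume that $a:=T_0\ge0$. Put $\Delta_t=T_t^*T_t-a^2$ and $\lambda=\sup_t\|\Delta_t\|$. Fix $\eta>0$, and choose a positive contraction $g\in\Kk(E_0J)$ with $\|\Delta_t-g\Delta_tg\|\le\eta$ for all $t$. Then $y=a^2-\lambda g^2-\eta$ satisfies
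\[
y\le T_t^*T_t\le y+2\lambda+2\eta .
\]
Let $e=f(y)$, where $f$ is $0$ on $(-\infty,0]$, is $1$ on $[\eta,\infty)$ and is linear in between. Put $c=(eye)^{1/2}$ and $\kappa=(2\lambda+3\eta)^{1/2}$. Then $c$ is compact, and
\[
0\le|Te|^2-c^2\le\kappa^2,\qquad\|T(1-e)\|\le\kappa,\qquad\|a^2-c^2\|\le\kappa^2.
\]
Write $Te=v|Te|$. Since $c^2\le|Te|^2$, the operator $R=vc^{1/2}$ is compact and $R^*R=c$. Hence $T'=RR_0^*=vcv_0^*$ is level.

We have $\|vc-T\|\le2\kappa$. In particular $cv_0^*$ is within $2\kappa$ of $a$, and so within $3\kappa$ of $c$. Thus $\|T'-T\|\le5\kappa$. Modulo $J$ we have $g=0$, so the same estimate holds there with $\lambda=0$. Now take $\eta$ small.
\end{proof}

\begin{lemma}\label{lem:paths}
Suppose that $A=\CC$ and that $\dim E_t$ is constant. Let $\Phi$ be the set of level operators which are regular at every $t$. Then $\Phi$ is dense in the set of level operators, and every open ball of $\Phi$ is contractible.
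\end{lemma}
\begin{proof}
A level $T$ is a limit of level operators $Tf(T_0)$ for which $T_0f(T_0)$ has finite rank. So assume that $V=\ran T_0$ is finite-dimensional. Then $T=wT_0$ for an isometry $w:V[I]\to E$, and $w_0$ is the inclusion. The orthogonal complement of the range of $w$ has constant dimension, so it is trivial (see \cite[10.8.7]{Dix} for infinite dimension). Hence $w$ extends to a unitary $u$ with $u_0=1$. Then $u(T_0+k)\in\Phi$ for every injective positive compact $k$.

Every element of $\Phi$ has the form $ua$, with $u$ unitary, $u_0=1$ and $a\geq 0$ constant. Identifying $E$ with $E_0[I]$ through $u$, we may assume that the centre of the given ball is the constant path $a$. The homotopy $T_t\mapsto T_{st}$ deforms the ball onto its subset of constant paths, and this subset is convex.
\end{proof}

Taking $J=A=\CC$ in Lemma~\ref{lem:correct}, we see that a bounded sequence of operators whose defects tend to zero is asymptotic to a sequence of points of the corresponding sets $\Phi$. So Lemma~\ref{lem:paths} gives the conclusion of (P2), for every $j$, whenever the centres are bounded and their defects tend to zero.

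\begin{thm}\label{thm:homotopy}
Let $A$ be liminary with spectrum $X$, and let $E$ be a Hilbert $A[I]$-module such that $r(x)=\dim E_{(x,t)}$ does not depend on $t$. If $r$ is tame, then $E\cong E_0[I]$.
\end{thm}
\begin{proof}
The algebra $A$ has a countable composition series with continuous-trace subquotients \cite[4.5.5]{Dix}. Since $r$ is tame, $X$ is therefore a countable union of locally closed Hausdorff sets $U$, each of one of the following types:
\begin{itemize}
\item[(a)] $\dim U<\infty$;
\item[(b)] the subquotient over $U$ is Morita equivalent to $C_0(U)$, and $E_0$ corresponds over $U$ to a trivial bundle of finite rank $n$.
\end{itemize}
Let $\Tt$ be the set of level operators. It is closed and contains $0$. By Baire's theorem, it suffices to show for each such $U$ that the elements of $\Tt$ which are regular on $U\times I$ form a residual set.

Let $A/J$ be the quotient with spectrum $\overline U$, and denote passage to this quotient by a bar. Regularity on $U\times I$ follows from countably many open conditions $\dist(\xi,\ran\bar T)<\eps$, where $\xi$ is supported over a compact subset of $U$, together with the analogous conditions on $\bar T^*$. We claim that for $T\in\Tt$ and compact $K\subset U$, there are level operators over $A/J$ which are arbitrarily close to $\bar T$ and regular on $K\times I$. Granting this, lift such an operator to one close to $T$. The lift has small defect and is level modulo $J$. So Lemma~\ref{lem:correct} gives an element of $\Tt$ which is close to $T$ and satisfies the given open condition. It remains to prove the claim, and we may assume that $U$ is open in $X$.

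In case (a), we apply Lemma~\ref{lem:perturb} with $b=T$ and $\Gamma=\Kk(E_0[I]_U,E_U)$. Here $\Gamma_x$ consists of the compact operators over $\{x\}\times I$, and $\Phi(x)$ is as in Lemma~\ref{lem:paths}. Condition (P1) follows from \eqref{eq:Gdelta}. If $c=T+\gamma$ is a centre, then $c_0-|c_0|$ and $c^*c-c_0^*c_0$ vanish off $U$, so their norms are continuous on $U$. Thus the defect of $c$ at $x_k$ tends to zero, and (P2) holds.

In case (b), $E$ is a vector bundle over $U\times I$, so the trivialisation of $E_0$ extends to one of $E$. Choose $\phi\in C_c(U,I)$ equal to $1$ on $K$. Then $T$ restricts to a norm-continuous path in $D=C(\operatorname{supp}\phi,M_n)$. Write $a=T_0$, fix $\rho>0$, and put $a'=(a-\rho)_+$. Let $h$ be a continuous function with values in $I$ which vanishes near $0$ and equals $1$ on $[\rho,\infty)$. Put $w_t=T_ta^{-1}h(a)$. If $\|w_t-w_s\|<1$, then $1+(w_t-w_s)w_s^*$ is invertible and carries $w_sa'$ to $w_ta'$. Subdividing $I$, we obtain a path $G_t$ of invertible elements of $D$ with $G_0=1$ and $G_ta'=w_ta'$.

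For small $\zeta>0$, the unitary part $u_t$ of $G_t(a'+\zeta)$ satisfies $u_0=1$ and $\|u_ta-T_t\|<3\rho$. Now fix $\eta>0$ and consider $T+\eta\phi u$. It equals $T$ off $\operatorname{supp}\phi$, and on $\operatorname{supp}\phi$ it is within $3\rho$ of the level operator $u(a+\eta\phi)$. If $\rho$ is small enough compared with $\eta$, then Lemma~\ref{lem:correct} gives a level operator within $\eta/2$ of $T+\eta\phi u$, and this operator is invertible over $K\times I$.
\end{proof}

Recall that $A_r^+=\{a\in A^+:\rk a_x=r(x)\text{ for all }x\}$.

\begin{cor}\label{cor:pi0}
Let $A$ be stable and liminary, and let $r$ be tame. Then $a\mapsto\overline{aA}$ induces a bijection from the set of path components of $A_r^+$ onto the set of isomorphism classes of Hilbert $A$-modules with rank function $r$.
\end{cor}
\begin{proof}
Kasparov's stabilisation theorem gives surjectivity. A path $a$ in $A_r^+$ generates a module $\overline{aA[I]}$, and Theorem~\ref{thm:homotopy} shows that $\overline{a_0A}\cong\overline{a_1A}$.

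Conversely, if $\overline{aA}\cong\overline{bA}$, then there exists $z\in A$ such that $z^*z=a$ and $zz^*$ generates $\overline{bA}$. The segment from $zz^*$ to $b$ lies in $A_r^+$. Choose isometries $s_1,s_2\in M(A)$ with orthogonal ranges, each joined to $1$ by a strictly continuous path of isometries. With $z_\theta=\cos\theta\,s_1|z|+\sin\theta\,s_2z$, the path $z_\theta z_\theta^*$ joins $s_1as_1^*$ to $s_2zz^*s_2^*$ in $A_r^+$.
\end{proof}

\section{Hilbert modules over Fell algebras and their determinants}

In this section $A$ is a Fell algebra over $X$, and $E$ and $E'$ are full Hilbert $A$-modules with the same rank function $r$. The following terminology is borrowed from \cite{BD}.

\begin{defn}
A \emph{factorisable line bundle} for $(X,r)$ is a family of one-dimensional Hilbert spaces $P_x$, for $r(x)<\infty$, together with a topology making the lines $P_S=\bigotimes_{y\in S}P_y$ into a Hermitian line bundle over each $Y_n$. We require the products $P_S\times P_{S'}\to P_{S\cup S'}$, for disjoint $S$ and $S'$, to be jointly continuous. The isomorphism classes form a group $\Pic(X,r)$ under tensor product.
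\end{defn}

By Lemma~\ref{lem:split}, the topology of a factorisable line bundle is determined by its limits along tight sequences.

Let $D(E,E')_x=\Hom(\ext^{r(x)}E_x,\ext^{r(x)}E'_x)$. Each $T\in\Kk(E,E')$ gives a section $S\mapsto\bigotimes_{y\in S}\det T_y$. Along a tight sequence, the embedding in Lemma~\ref{lem:limits}(2) is surjective. So by Lemma~\ref{lem:split}, these sections have continuous inner products. We can prescribe $T$ freely on any finite set, so they make $D(E,E')$ into a factorisable line bundle. Composition gives
\[
D(E,E')\otimes D(E',E'')\cong D(E,E''),
\]
and $D$ is unchanged if we replace $A$ by a Morita equivalent algebra.

Let $Q$ be a line bundle on $X$. Then $D(E,E\otimes Q)$ has fibres $Q_x^{\otimes r(x)}$. Suppose that $x_k\to S$ is tight. For $y\in S$, choose a unit section $s_y$ of $Q$ on a chart $U_y$ containing $y$, and a positive $k_y\in\Kk(E_{U_y})$ which is invertible at $y$. Applying Lemma~\ref{lem:limits}(2) to the $k_y$ and taking the determinant of $\sum_yk_y\otimes s_y$, we find that
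\[
\bigotimes_{y\in S}s_y(x_k)^{\otimes r(y)}\longrightarrow\bigotimes_{y\in S}s_y(y)^{\otimes r(y)}.
\]
So $D(E,E\otimes Q)$ depends only on $Q$ and $r$. We denote it by $Q^r$.

\begin{thm}\label{thm:det}
Suppose that $\dim X<\infty$ and that $\dim X_n\le3$ for $2\le n<\infty$. Then $E\cong E'$ if and only if $D(E,E')$ is trivial.
\end{thm}
\begin{proof}
The determinant of a unitary trivialises $D(E,E')$. Conversely, let unit vectors $d_x$ trivialise it, and consider the closed set
\[
\Tt=\{T\in\Kk(E,E'):\det T_x\in[0,\infty)d_x\text{ whenever }r(x)<\infty\}.
\]
The module $E$ is generated by countably many elements $\xi=\xi_0a$ in which $a$ is an abelian element of $A_U$ for some chart $U$. We show that each open condition $\dist(\xi,\ran T^*)<\eps$ is dense in $\Tt$. By symmetry and Baire's theorem, there is then a $T$ such that $T$ and $T^*$ have dense range.

Fix $T\in\Tt$. The set $\Tt$ is invariant under $T\mapsto Tf(|T|)$ for $f\ge0$, so by Lemma~\ref{lem:limits}(1) we may assume that $T$ has bounded rank. Let $F$ be the closed submodule generated by $\xi$ and $\ran T^*$. Its rank is bounded by some $m$, and $T\in\Kk(F,E')\subset\Kk(E,E')$.

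We apply Lemma~\ref{lem:perturb} with $b=T$ and $\Gamma=\Kk(F_U,E'_U)$. We filter $U$ by the sets $U\cap X_{\le n}$ for $n\le m+\dim X$, followed by $U$ itself. Let $\Phi(x)$ consist of the injective maps $M:F_x\to E'_x$, subject to $\det M\in(0,\infty)d_x$ if $F_x=E_x$. The perturbation given by the lemma lies in $\Tt$, and the closure of the range of its adjoint contains $F_U$, and hence $\xi$. So it suffices to check (P1) and (P2).

For (P1), take $W$ to be the set of $(x,\gamma)$ with $\rk(T+\gamma)_x\ge\dim F_x$. This is a $G_\delta$ because both sides are lower semicontinuous and integer-valued.

For (P2), pass to a primitive subsequence with limit set $L$. The centre $c$ satisfies $\det c_y\in[0,\infty)d_y$ at each $y\in L$ of finite rank: either $c_y=T_y$, or $y=x_0$. Let $V_k\subset F_{x_k}$ be the subspace of Notation~\ref{ntn:schur} for $c_{x_k}$. For large $k$ the map $f_k$ takes values in $O_k=\Phi(x_k)\cap O_\eps(c_{x_k})$. We may assume that one of the following cases holds for all $k$.

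\emph{Case 1: $F_{x_k}\ne E_{x_k}$.} Then $M\in O_\eps(c_{x_k})$ lies in $O_k$ exactly when $\sigma$ is injective. So $O_k$ is homotopy equivalent to a Stiefel manifold, which is $2q$-connected for $q=r(x_k)-\dim F_{x_k}\ge1$. If $r(x_k)=1$ then $O_k$ is a point, and on the last layer of the filtration $q>\dim X$. On the other layers $j\le2$. So $f_k$ extends in $O_k$.

\emph{Case 2: $V_k\ne F_{x_k}=E_{x_k}$.} Since $\det M=\det\alpha\det\sigma$, the set $O_k$ is homotopy equivalent to $SU(q)$, where $q=r(x_k)-\dim V_k\geq 1$. This group is $2$-connected, and is trivial if $r(x_k)=1$. So $f_k$ again extends in $O_k$.

\emph{Case 3: $V_k=E_{x_k}$.} We may assume that $r(x_k)=n\le m$ is constant. The inverses of the $c_{x_k}$ are bounded, so $\prod_\omega c_{x_k}$ is invertible, and Lemma~\ref{lem:limits}(2) shows that $(x_k)$ is tight. Hence
\[
\det c_{x_k}/d_{x_k}\longrightarrow\prod_{y\in L}\det c_y/d_y>0 .
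\]
Extend $f_k$ to the cone with vertex $c_{x_k}$ by linear interpolation, and then apply $M\mapsto e^{-i\theta/n}M$, where $\theta$ is the principal argument of $\det M/d_{x_k}$. The resulting extensions lie in $\Phi(x_k)$, and their distance from $c_{x_k}$ tends to zero.
\end{proof}

Without the bound on $\dim X_n$, the whole obstruction to isomorphism still lies in the finite-dimensional fibres.

\begin{thm}\label{thm:dupre}
Suppose that $\dim X<\infty$, and that there are unitaries $u_x:E_x\to E'_x$, for $r(x)<\infty$, which define an isomorphism $E|_{X_{\le n}}\cong E'|_{X_{\le n}}$ for each $n$. Then $E\cong E'$.
\end{thm}
\begin{proof}
Consider pairs $(T,R)$ in which $T\in\Kk(E,E')$ and $R$ is a family of paths $R_x:I\to\Kk(E_x,E'_x)$, for $r(x)<\infty$, with $R_x(1)=0$. We require that $R$ restrict to an element of $C(I,\Kk(E|_{X_{\le n}},E'|_{X_{\le n}}))$ for each $n$, and that $\sup_{x\in X_n}\|R_x\|/n\to0$. These pairs form a Banach space under the norm $\max\{\|T\|,\sup_x\|R_x\|/r(x)\}$.

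Let $\Tt$ be the closed set of pairs for which the path $u_x^*(T_x+R_x)$ is level whenever $r(x)<\infty$. By Baire's theorem, it suffices to show for each chart $U$ that the pairs with $T$ regular on $U$ are dense in $\Tt$.

Apply Lemma~\ref{lem:perturb}, taking for $\Gamma$ the pairs which vanish off $U$. Evaluation at $x\in X_n$ has the required lifting property, because $R_x$ lifts with the same norm to a path over $U\setminus X_{\le n-1}$. Let $\Phi(x)$ be defined by the level condition and regularity of $T_x$. Then (P1) follows from \eqref{eq:Gdelta}. For (P2) we may take $(x_k)$ primitive, and there are three cases.

If $r(x_k)=n<\infty$ is constant, then the limit set lies in $X_{\le n}$ and the centre is level there. By Lemma~\ref{lem:limits}(2) its defect at $x_k$ tends to zero, so Lemma~\ref{lem:paths} applies.

In the other two cases let $c$ be the first coordinate of the centre, and put $O_k=O_\eps(c_{x_k})$. The dimension $t_k$ of the subspace $V$ in Notation~\ref{ntn:schur} is bounded. If $r(x_k)=\infty$, then polar decomposition of $\sigma$ identifies the regular part of $O_k$ with the product of a convex set and the unitary group of $\ell^2$ in the strong topology. This is contractible \cite[10.8.2]{Dix}.

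Finally, suppose that $n_k=r(x_k)$ is finite and tends to infinity. The contribution of $R$ to the distance from the centre then tends to zero, uniformly on the part of $\Phi(x_k)$ where $T_{x_k}\in O_k$. The map $\Phi(x_k)\to GL(n_k)$ given by the first coordinate is a fibration with contractible total space. The invertible part of $O_k$ deforms onto a translate of $GL(n_k-t_k)$. Its preimage is therefore homotopy equivalent to the loop space of $GL(n_k)/GL(n_k-t_k)$, whose connectivity tends to infinity. So $f_k$ extends in this preimage for large $k$.
\end{proof}

For $A=C_0(X)$, an isomorphism of continuous fields over $\{x:r(x)<\infty\}$ provides such unitaries $u_x$. So, after discarding the closed set where the rank is zero, we obtain Dupr\'e's conjecture as stated in \cite{RT}, for second-countable $X$.

\section{Modules with prescribed rank and determinant}

In this section $A$ is a stable Fell algebra over $X$, and $r$ is any rank function on $X$.

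\begin{defn}
A \emph{determinant} for $(A,r)$ is a family of lines $\ell_x=\CC e_x\subset\ext^{r(x)}H_x$, for $r(x)<\infty$, with $\|e_x\|=1$, such that
\[
S\mapsto\prod_{y\in S}\big((\ext^{r(y)}a_y)e_y\,\big|\,e_y\big)
\]
is continuous on $Y_n$ for all $n$ and all $a\in A$.
\end{defn}

If $b\in A_r^+$, then the lines $\ext^{r(x)}\ran b_x$ form a determinant: each factor above is then $\det(bab)_y/\det(b^2)_y$, computed on the fibre of $\overline{bA}$. We call it the determinant of $b$.

For $H=\ell^2$ and $q<\infty$, let $\Qq(i,q)$ be the space of pairs $(\sigma,\Xi)\in\Kk(H)^+\times\ext^qH$ such that $i\le\rk\sigma\le q$ and $\Xi\Xi^*=\ext^q\sigma$. Let $\Qq(i,\infty)$ be the set of $\sigma\in\Kk(H)^+$ of rank at least $i$. Part (2) of the next lemma is a variant of the rank-constrained homotopies of Toms \cite{Toms}.

\begin{lemma}\label{lem:Q}
Let $q\ge1$.
\begin{enumerate}
\item For $q<\infty$, the space $\Qq(q,q)$ is $3$-connected, and $\Qq(1,1)$ is weakly contractible.
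\item If $i\le0$ or $q=\infty$, then $\Qq(i,q)$ is contractible. If $1\le i<q<\infty$, then it is $(q-i)$-connected.
\end{enumerate}
\end{lemma}
\begin{proof}
The map $v\mapsto(vv^*,\ext^qv)$ identifies $\Qq(q,q)$ with the quotient of the contractible space of injective maps $\CC^q\to H$ by the free action of $SU(q)$. This gives (1). If $i\le0$ we can contract by scaling, and if $q=\infty$ the space is convex.

In the remaining case, let $(\sigma_s,\Xi_s)_{s\in S^j}$ be a sphere with $j\le q-i$, and fix a subspace $\CC^{q-1}\subset H$. The set of $R\in\Kk(H,\CC^{q-1})$ with $\rk(R\sigma_sR^*)\ge i$ is the preimage, under restriction to $\ran\sigma_s$, of the complement of a variety of complex codimension at least $q-i$. So it is $(2(q-i)-2)$-connected. These sets have open graph, so Theorem~\ref{thm:michael} gives a continuous choice $R_s$.

Choose an isometry $w$ with range orthogonal to $\CC^{q-1}$ which is joined to $1$ by a strongly continuous path of isometries. Operators $R$ act by $(\sigma,\Xi)\mapsto(R\sigma R^*,(\ext^qR)\Xi)$. Apply first this path and then $(1-t)w+tR_s$, which is injective for $t<1$. This deforms the sphere within $\Qq(i,q)$ into the convex set of positive operators on $\CC^{q-1}$ of rank at least $i$.
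\end{proof}

\begin{thm}\label{thm:existence}
Suppose that $\dim X<\infty$ and that $\dim X_n\le4$ for $2\le n<\infty$.
\begin{enumerate}
\item The set $A_r^+$ is nonempty if and only if $(A,r)$ has a determinant.
\item For each $b\in A_r^+$ and $P\in\Pic(X,r)$, there exists $a\in A_r^+$ such that $D(\overline{bA},\overline{aA})\cong P$.
\item If $\dim X_n\le2$ for all $n<\infty$, then $A_r^+$ is nonempty.
\end{enumerate}
\end{thm}
\begin{proof}
Fix a determinant $\ell$ and a factorisable line bundle $P$. Put
\[
\Bb_x=\Hom(\ell_x\otimes P_x,\ext^{r(x)}H_x)\quad\text{and}\quad\Bb_S=\bigotimes_{y\in S}\Bb_y .
\]
Consider the sections $S\mapsto\big(\bigotimes_y\ext^{r(y)}a_y|_{\ell_y}\big)\otimes s(S)$, where $a\in A$ and $s$ is a continuous section of $P^*$. They have continuous inner products and span a dense subspace of each fibre. So they make $\Bb$ a continuous field of Hilbert spaces over each $Y_n$. The products $\Bb_S\times\Bb_{S'}\to\Bb_{S\cup S'}$ are continuous, because $a$ can be prescribed independently on disjoint finite sets.

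Call a family $\Theta_x\in\Bb_x$ \emph{continuous} if $S\mapsto\Theta_S=\bigotimes_{y\in S}\Theta_y$ is continuous on each $Y_n$. By Lemma~\ref{lem:split}, it suffices to check this along tight sequences. Let $\Tt$ be the set of pairs $(a,\Theta)$ such that $a\in A$, $\|a\|<1$, $\Theta$ is continuous, and
\begin{equation}\label{eq:adm}
a_x\ge0,\qquad\rk a_x\le r(x),\qquad\Theta_x\Theta_x^*=\ext^{r(x)}a_x
\end{equation}
for all $x$ of finite rank, while $a_x\ge0$ for all other $x$. With the distance $\max\{\|a-a'\|,\sup_x\|\Theta_x-\Theta'_x\|/r(x)\}$, the set $\Tt$ is an open subset of a complete metric space, and it contains $(0,0)$. By Lemma~\ref{lem:limits}(2), $\|\Theta_{x_k}\|\to0$ along every primitive sequence in $X_n$ which is not tight.

We will show that for each chart $U$ and each integer $p\geq 1$, the pairs with $\rk a_x\ge\min\{p,r(x)\}$ for all $x\in U$ are dense in $\Tt$. The condition that $\rk a_x\ge p$ on a given compact subset of $U\cap\{r\ge p\}$ is open, so Baire's theorem then gives $(a,\Theta)\in\Tt$ with $a\in A_r^+$. This proves (1). If $\ell$ is the determinant of $b$, then $\Theta$ is a nowhere-vanishing section of $D(\overline{bA},\overline{aA})\otimes P^*$. It is continuous there because $\Kk(\overline{bA},\overline{aA})=\overline{aAb}\subset A$. This proves (2).

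\emph{Step 1: the space of perturbations.} Fix $(a,\Theta)\in\Tt$. Let $\overline{X}_n$ be the closure of $X_n$ in $Y_n$. Its elements are limit sets, so they meet each chart at most once. Given a family $\Psi_x\in\Bb_x$ which vanishes off $U$, define a section of $\Bb$ over $\overline X_n$ by
\[
\Psi^n(S)=\begin{cases}\Psi_x\otimes\Theta_{S\setminus\{x\}}&\text{if }S\cap U=\{x\},\\0&\text{if }S\cap U=\emptyset.\end{cases}
\]
Let $\Omega$ be the space of families $\Psi$ such that each $\Psi^n$ is continuous and vanishes at infinity, and $\sup_{x\in X_n}\|\Psi_x\|/n\to0$. It is a Banach space under the norm $\sup_x\|\Psi_x\|/r(x)$. It is also a $C_0(U)$-module, because $S\mapsto f(S\cap U)$ is continuous on $\overline X_n$ for $f\in C_0(U)$. Since $(\Theta+\Psi)_S=\Theta_S+\Psi^n(S)$ on $\overline X_n$, the family $\Theta+\Psi$ is continuous.

We claim that for $x_0\in U\cap X_n$, each $v\in\Bb_{x_0}$ is the value at $x_0$ of some $\Psi\in\Omega$ of norm $\|v\|/n$. Put $\Psi=0$ on $X_{\le n-1}$. Suppose that $\Psi$ has been defined on $X_{\le m-1}$ and is bounded by $\|v\|$. Then $\Psi^m$ is determined on the closed set $Z=\overline X_m\setminus(U\cap X_m)$. It is continuous there, by Lemma~\ref{lem:split} and the continuity of products.

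To see that it vanishes at infinity, let $S_k\in Z$ leave every compact set. Pass to a subsequence in which the points of $S_k$ form primitive sequences of constant rank. Their limit sets are disjoint, because no chart contains two points of $S_k$. So they cannot all be tight. Hence either $\Psi^m(S_k)=0$ or one of its tensor factors tends to zero. By the Tietze theorem for continuous fields, we can now extend $\Psi^m$ to $\overline X_m$ with the same bound, taking the value $v$ at $x_0$ if $m=n$. The claim follows by induction.

\emph{Step 2: the sets $\Phi(x)$.} Let $\Gamma$ be the direct sum of the self-adjoint part of $A_U$ and $\Omega$, with the maximum norm, and take $(a,\Theta)$ as base point. Filter $U$ by the sets $U\cap X_{\le n}$ for $n\le p+\dim X$, followed by $U$. Put $\mu(x)=r(x)$ if $r(x)\le p+\dim X$, and $\mu(x)=p$ otherwise. Let $\Phi(x)$ consist of the pairs $(M,\Xi)$ which satisfy \eqref{eq:adm} and $\rk M\ge\mu(x)$. If $r(x)=\infty$ there is no $\Xi$, and \eqref{eq:adm} just means $M\geq0$. The inequality $\rk M\ge\mu(x)$ defines a $G_\delta$ subset of $U\times\Gamma$, so (P1) holds. Density follows from Lemma~\ref{lem:perturb} once we check (P2).

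\emph{Step 3: condition (P2).} Let $(a',\Theta')$ be the centre, and fix $\eps<1/8$. Let $V_k$ be the subspace of Notation~\ref{ntn:schur} for $a'_{x_k}$. We may assume that $(x_k)$ is primitive with limit set $L$, that $t=\dim V_k$ is constant, and that $q_k=r(x_k)$ is constant or tends to infinity. The centre satisfies \eqref{eq:adm} on $L$. So by Lemma~\ref{lem:limits}(2), the negative part of $a'_{x_k}$ tends to zero, and eventually $t\le q_k$. If $q_k=n<\infty$ is constant, then also
\begin{equation}\label{eq:norms}
\lim_k\|\Theta'_{x_k}\|^2=\lim_k\|\ext^na'_{x_k}\|,
\end{equation}
because both sides equal $\prod_{y\in L}\|\ext^{r(y)}a'_y\|$ if $(x_k)$ is tight, and both vanish otherwise.

Let $O_k$ be the set of $(M,\Xi)\in\Phi(x_k)$ with $M\in O_\eps(a'_{x_k})$. It contains the image of $f_k$ for large $k$. Fix unit vectors in $\ell_{x_k}\otimes P_{x_k}$ and $\nu\in\ext^tV_k$. Then the points of $O_k$ can be written as
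\[
M=R(1\oplus\sigma)R^*,\qquad\Xi=(\ext^{q_k}R)(\nu\wedge\Xi'),\qquad R=\begin{pmatrix}\alpha^{1/2}&0\\\beta^*\alpha^{-1/2}&1\end{pmatrix}.
\]
This identifies $O_k$ with the product of a convex set of pairs $(\alpha,\beta)$ and the set of $(\sigma,\Xi')\in\Qq(\mu(x_k)-t,q_k-t)$ with $\|\sigma\|<2\eps$.

Suppose that $t<q_k$. By Lemma~\ref{lem:Q} and scaling, $f_k$ extends in $O_k$. For $(M,\Xi)\in O_k$, the number $\|\Xi\|^2$ is the product of the $q_k$ largest eigenvalues of $M$. The last of these is at most $5\eps$, and by Lemma~\ref{lem:limits}(1) only boundedly many exceed $1$. So $\|\Xi\|^2\le C\eps$ for a constant $C$ depending only on $a'$. If $q_k$ is constant, then \eqref{eq:norms} gives the same bound on $\lim\|\Theta'_{x_k}\|^2$. If $q_k\to\infty$, then $\|\Theta'_{x_k}\|/q_k\to0$. So for large $k$, all of $O_k$ is within a fixed multiple of $\sqrt\eps$ of the centre.

Now suppose that $t=q_k=n$. Then $(x_k)$ is tight and $\bigoplus_{y\in L}a'_y$ has rank $n$, so $\|a'_{x_k}|_{V_k^\perp}\|\to0$. Let $h=f(a')$, where $f=0$ on $(-\infty,\eps/2]$ and $f=1$ on $[\eps,\infty)$. For large $k$, $h_{x_k}$ is the projection onto $V_k$. The continuous families $\Theta'$ and $(\ext h)\Theta'$ agree on $L$, so $\Theta'_{x_k}$ is asymptotically in $\ext^nV_k$. By \eqref{eq:norms}, the centre is therefore asymptotic to a point of $O_k$.

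In this case $\sigma=0$ and $\Xi'\in\TT$, and the coordinates $(\alpha,\beta,\Xi')$ and their inverse are continuous uniformly in $k$. So $f_k$ takes values in the product of a convex set and an arc, whose diameters tend to zero, and it extends there. This proves (P2), and hence (1) and (2).

For (3), repeat the argument with $\Theta$, $\Omega$ and $\Xi$ omitted. Then $\Qq(q,q)$ is replaced by the space of positive operators of rank $q$. This is homotopy equivalent to a Grassmannian, so it is simply connected, which suffices when $\dim X_n\le2$.
\end{proof}

\section{An isomorphism theorem for Fell algebras}

Let $r$ be a rank function on $X$ and let $\delta\in H^3(X,\ZZ)$. Write $\Fell(X,r,\delta)$ for the set of Fell algebras over $X$ with rank function $r$ and Dixmier-Douady invariant $\delta$, modulo isomorphism over $X$. By the theorem of an Huef, Kumjian and Sims, there is a stable Fell algebra $C$ over $X$ with invariant $\delta$, and the algebras in question are the $\Kk(E)$ for Hilbert $C$-modules $E$ with rank function $r$.

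Suppose that $r$ is tame, and let $Q$ be a line bundle whose class in $H^2(X,\ZZ)$ is zero. Then $Q$ has transition functions $e^{if_{jk}}$ for a real cocycle $f$. The functions $e^{itf_{jk}}$ define a line bundle on $X\times I$, so Theorem~\ref{thm:homotopy} gives $E\otimes Q\cong E$. By Proposition~\ref{prop:integral} and Corollary~\ref{cor:pi0}, tensoring with line bundles therefore defines an action of $H^2(X,\ZZ)$ on $\pi_0(C_r^+)$. If $C_r^+$ is nonempty, then $Q\mapsto Q^r$ also defines a homomorphism $H^2(X,\ZZ)\to\Pic(X,r)$, whose image we denote by $r\,H^2(X,\ZZ)$.

For $A,B\in\Fell(X,r,\delta)$, choose a $B$--$A$-imprimitivity bimodule $M$ over $X$. As Hilbert $A$-modules, both $A$ and $M$ have rank function $r$. We define
\[
c(A,B)=[D(A,M)]\in\Pic(X,r)/r\,H^2(X,\ZZ).
\]
By Lemma~\ref{lem:picard}, this does not depend on $M$.

\begin{thm}\label{thm:main}
Let $X$, $r$, $\delta$ and $C$ be as above.
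\begin{enumerate}
\item If $r$ is tame, in particular if $\dim X<\infty$ or $r$ is finite-valued, then $a\mapsto\overline{aCa}$ induces a bijection
\[
\pi_0(C_r^+)/H^2(X,\ZZ)\longrightarrow\Fell(X,r,\delta).
\]
\item Suppose that $\dim X<\infty$ and $\dim X_n\le3$ for $2\le n<\infty$. Then for each $A\in\Fell(X,r,\delta)$, the map $B\mapsto c(A,B)$ is a bijection
\[
\Fell(X,r,\delta)\longrightarrow\Pic(X,r)/r\,H^2(X,\ZZ).
\]
\item Under the hypotheses of \textup{(2)}, the set $\Fell(X,r,\delta)$ is nonempty if and only if $(C,r)$ has a determinant. This holds for every $\delta$ if $\dim X_n\le2$ for all $n<\infty$.
\end{enumerate}
\end{thm}
\begin{proof}
Since $\Kk(\overline{aC})=\overline{aCa}$, part (1) follows from Corollary~\ref{cor:pi0} and Lemma~\ref{lem:picard}.

For (2), write $A=\Kk(E)$ for a Hilbert $C$-module $E$. Then $c(A,\Kk(E'))$ is the class of $D(E,E')$. Suppose that $c(A,\Kk(E'))=c(A,\Kk(E''))$. Then $D(E',E''\otimes Q)$ is trivial for some $Q$. Theorem~\ref{thm:det} gives $E'\cong E''\otimes Q$, so $\Kk(E')\cong\Kk(E'')$ over $X$. Surjectivity is Theorem~\ref{thm:existence}(2).

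Part (3) follows from parts (1) and (3) of Theorem~\ref{thm:existence}.
\end{proof}

Every isomorphism of $C^*$-algebras induces a homeomorphism of their spectra. So we obtain the following refinement of \cite[Theorem~7.13]{HKS}.

\begin{cor}
Let $A_1$ and $A_2$ be separable Fell algebras, and suppose that the rank function $r$ of $A_1$ is tame. Then $A_1\cong A_2$ if and only if there is a homeomorphism $\widehat A_1\to\widehat A_2$ which identifies their rank functions, their Dixmier-Douady invariants and their classes in $\pi_0(C_r^+)/H^2(\widehat A_1,\ZZ)$. Under the hypotheses of Theorem~\ref{thm:main}(2), the last condition is equivalent to $c(A_1,A_2)=0$.
\end{cor}

In two situations the answer is particularly simple.

\begin{cor}\label{cor:dim1}
If $\dim X\le1$, then every rank function on $X$ is the rank function of a separable Fell algebra over $X$, and this algebra is unique up to isomorphism over $X$.
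\end{cor}
\begin{proof}
By Proposition~\ref{prop:integral} and Theorem~\ref{thm:main}, it suffices to show that $\Pic(X,r)=0$. We trivialise a factorisable line bundle by induction. A trivialisation over $X_{\le n-1}$ gives a continuous unit section over the closed set $Y_n\setminus X_n$. Since $\dim X_n\le1$, Theorem~\ref{thm:michael} extends it to $Y_n$.
\end{proof}

\begin{cor}
Let $X$ be Hausdorff, with $X$ and $r$ as in Theorem~\ref{thm:main}(2). There is a separable continuous-trace algebra over $X$ with rank function $r$ and classical Dixmier-Douady class $\delta$ if and only if $n\,\delta|_{X_n}=0$ for all $n<\infty$. Such algebras are then classified, up to isomorphism over $X$, by the cokernel of
\[
H^2(X,\ZZ)\to\prod_{n<\infty}H^2(X_n,\ZZ),\qquad\alpha\mapsto(n\,\alpha|_{X_n})_n .
\]
\end{cor}
\begin{proof}
Here the tight sequences are just the convergent sequences in the $X_n$. So a factorisable line bundle is a line bundle on each $X_n$. The stable algebra $C$ with classical class $\delta$ is given by a locally trivial projective Hilbert bundle. A determinant is a section over each $X_n$ of the $n$th exterior power of this bundle. That exterior power has class $n\,\delta|_{X_n}$, so it has a section exactly when this class vanishes.
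\end{proof}

For non-Hausdorff spectra, the invariant sees more than the homogeneous subquotients do.

\begin{example}\label{ex:sphere}
Let $X$ be $S^2$ with a point $p$ replaced by two points $p_1$ and $p_2$. Put $r(p_i)=m_i$, and put $r=n:=m_1+m_2$ elsewhere. For a rank-$n$ bundle $V$ on $S^2$ with a splitting $V_p=\CC^{m_1}\oplus\CC^{m_2}$, let $A_V$ be the algebra of sections of $\operatorname{End}V$ which are block-diagonal at $p$. Its homogeneous subquotients are all trivial.

The Mayer-Vietoris sequence gives $H^3(X,\ZZ)=0$. The closure of $X_n$ in $Y_n$ is $S^2$, and the degree over this sphere embeds $\Pic(X,r)$ in $\ZZ$. The sections of $\Hom(\CC^n,V)$ which are block-diagonal at $p$ form an $A_V$--$A_{\CC^n}$-imprimitivity bimodule $M$, and $D(A_{\CC^n},M)$ has degree $\deg V$. A line bundle $Q$ on $X$ has arbitrary degrees $d_1$ and $d_2$ on the two copies of $S^2$, and $Q^r$ has degree $m_1d_1+m_2d_2$. So there are exactly $\gcd(m_1,m_2)$ Fell algebras over $X$ with rank function $r$. They are the $A_V$, distinguished by $\deg V$ modulo $\gcd(m_1,m_2)$.
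\end{example}

We finish by showing that the hypotheses are needed.

\begin{example}\label{ex:S4}
Let $X=S^4$ and $r=2$. Then $H^3(X,\ZZ)$ and $\Pic(X,r)$ vanish. If $V$ has rank two and $c_2(V)\ne0$, then the section algebra of $\operatorname{End}V$ is not isomorphic to $C(S^4,M_2)$, by Lemma~\ref{lem:picard}. So three cannot be replaced by four in Theorem~\ref{thm:main}(2).
\end{example}

\begin{example}\label{ex:infinite}
This is a version of the phenomenon discovered in \cite{DD}. Let $X=\prod_{i\ge1}S^2$, let $L_i$ be the pullback of the Hopf bundle from the $i$th factor, and let $E=\bigoplus_iL_i$. Both $\Kk(E)$ and $C(X,\Kk)$ have $\delta=0$ and $r=\infty$. For this $r$ the set $C_r^+$ is convex and $\Pic(X,r)=0$.

If the two algebras were isomorphic, then Lemma~\ref{lem:picard} would give $E\cong L\oplus L\oplus\cdots$ for a line bundle $L$. We may assume that $L$ is pulled back from the first $m$ factors. Fix the first $m$ coordinates. By compactness, $\CC^m\oplus L_{m+1}\oplus\dots\oplus L_n$ would then contain a trivial bundle of rank $m+1$ for large $n$. This is impossible, since its Chern class $c_{n-m}$ is nonzero. So Theorems~\ref{thm:homotopy}, \ref{thm:det}, \ref{thm:dupre} and~\ref{thm:main} all fail if the dimension of $X$ is unrestricted.
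\end{example}

\begin{example}
Theorem~\ref{thm:homotopy} does not extend from liminary to Type~I algebras. Let $A=\CC1+\Kk(\ell^2)$, whose spectrum has two points, and let $k\in\Kk(\ell^2)$ be positive and injective. The path $1\oplus tk$ in $M_2(A)$ has constant rank in both irreducible representations. But the hereditary subalgebra which it generates is unital for $t=0$ and nonunital for $t>0$.
\end{example}

\end{document}
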